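# Restoring the Empirical Content of Revealed Preference in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crawford and Tian (2026) show that almost all behaviour on given budgets satisfies GARP when the number of goods $K$ is large, and suggest that experimental design cannot undo this. We solve the design problem. Suppose that relative prices are set in $R$ rounds, each after the earlier choices have been seen, and that GARP is tested at Afriat efficiency $\theta$. There is a sharp threshold at $\theta_R=\big(\prod_{n=1}^R\Gamma(1+1/n)^n\big)^{1/R}$. Above it, $R$ observations make Selten's Area exponentially small in $K$. Below it, the Area is exponentially close to one for every design of subexponential size. The thresholds fall from $\theta_1=1$ and $\theta_2=\sqrt\pi/2$ to $e^{-\gamma}\approx0.561$, where $\gamma$ is Euler's constant. We also determine the exponential growth rate of the number of observations needed at every efficiency level, both without feedback and with unlimited feedback. At efficiency $0.95$, about $0.95^{-K}$ observations are needed without feedback. With feedback, two suffice.

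## 1. Introduction

Passing a revealed preference test is informative only if much feasible behaviour would have failed it. The usual measure is the Area, the fraction of feasible choices that pass (Selten 1991; Beatty and Crawford 2011). One minus the Area is the power of the test against a consumer who chooses at random (Becker 1962; Bronars 1987).

Crawford and Tian (2026) prove that the Area of the Generalised Axiom of Revealed Preference (GARP) tends to one exponentially fast in the number of goods. Their theorem concerns a fixed number of given budgets, with bounded and non-vanishing price dispersion. They find the same pattern in simulations of two leading experimental designs, and conclude that design can mitigate the problem but not remove it. This raises the question of what the best design can achieve.

We answer this question. The loss of content can be reversed completely, and what governs the reversal is how often the experimenter can reset *relative prices* in response to choices. We allow the test to forgive violations that are small in Afriat's (1973) sense, as is usual in applied work. Without feedback, a test at efficiency $\theta<1$ needs about $\theta^{-K}$ observations, however the budgets are chosen. With two rounds, two observations suffice at any efficiency above $\sqrt\pi/2\approx0.886$, and the Area then *falls* exponentially in $K$. Our main result, Theorem 2, gives the exact threshold for every number of rounds. It shows that each extra round achieves something that no subexponential number of extra observations can. Below efficiency $e^{-\gamma}$ the curse of dimensionality applies to all designs, and we find its exact rate.

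Adaptive tests go back to Sippel (1997) and Blundell, Browning and Crawford (2003), who adjust income so that one budget passes through the bundle chosen on another. Hammond and Traub (2012) use budget lines through two earlier choices, with two goods. Andreoni, Gillen and Harbaugh (2013) develop indices for evaluating the power of a given design. Gauthier, Malhotra and Troccoli Moretti (2026) give sufficient sample sizes against Lipschitz alternatives, which grow exponentially with the number of goods, and discuss adaptive sampling. Our concern is the optimum over all designs. From Crawford and Tian we take the question and the approach through concentration of exponential variables on the edges of a cycle.

## 2. Illustration

Give the consumer unit income and set every price to one. She chooses budget shares $w_1$. Put $S=\sum_k\sqrt{w_1^k}$ and offer a second budget, again with unit income, at prices

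$$r_2^k=\frac{\theta}{S\sqrt{w_1^k}}.$$

Her first bundle now costs exactly $\theta$. If she next chooses shares $w_2$, her second bundle would have cost $\Pi/\theta$ at the first prices, where $\Pi=S\sum_k\sqrt{w_1^k}\,w_2^k$. She therefore violates GARP at efficiency $\theta$ exactly when $\Pi<\theta^2$.

If shares are uniformly distributed, Appendix B shows that

$$\mathbb E\,\Pi=\frac\pi4+\frac{1-\pi/4}{K},\qquad \operatorname{Var}\Pi\le\frac1{3K}. \tag{1}$$

So the Area tends to zero whenever $\theta>\sqrt\pi/2$. With $K=200$ and $\theta=0.95$, Chebyshev's inequality puts the Area of this two-observation experiment below $1/8$. By Theorem 1 below, a design that fixes relative prices in advance needs over 19,000 observations to bring the Area down to $1/2$.

Concentration of measure now works for the experimenter. A random bundle looks like the equal-shares bundle when it is valued at prices chosen beforehand. It does not look like it at prices chosen afterwards.

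## 3. Preliminaries

### 3.1 Revealed preference

There are $K\ge2$ goods and $T$ observations. At observation $t\in[T]=\{1,\dots,T\}$ the income-normalised prices are $r_t\in\mathbb R^K_{++}$, the budget shares are $w_t$, and the bundle is $x_t=w_t/r_t$. Products, ratios and functions of vectors are taken good by good, and $\langle z\rangle=K^{-1}\sum_kz^k$. Write $\rho_{ij}=r_i/r_j$. The *cost* of the edge $i\to j$ is

$$c_{ij}=r_i\cdot x_j=\rho_{ij}\cdot w_j .$$

A *cycle* $i_1\to\dots\to i_L\to i_1$ passes through $L\ge2$ distinct observations.

**Definition 1 (GARP at efficiency $\theta$).** For $\theta\in(0,1]$, the data violate $\theta$-GARP if some cycle has all its costs at most $\theta$ and at least one strictly below $\theta$.

The case $\theta=1$ is GARP (Afriat 1967; Varian 1982). The supremum of the $\theta$ at which $\theta$-GARP holds is the critical cost efficiency index (Afriat 1973; see Polisson and Quah 2024).

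For a positive vector $z$, let $J(z)=\log\langle z\rangle-\langle\log z\rangle$. This is Theil's mean log deviation. It is non-negative and is unchanged when $z$ is multiplied by a positive scalar.

**Lemma 1 (Cycle identity).** *On every cycle,*

$$\sum_{i\to j}\log c_{ij}=\sum_{i\to j}\big[J(\rho_{ij}w_j)-J(w_j)\big].$$

*Proof.* See Appendix A.1.

### 3.2 Designs and their Area

**Definition 2 (Design).** A design specifies each $r_t$ as a measurable function of $w_1,\dots,w_{t-1}$ and an independent randomisation $\omega$. It is an *$R$-round design* if there is a non-decreasing map $\tau:[T]\to[R]$ such that the relative prices $r_t/\langle r_t\rangle$ depend only on $\omega$ and on the shares $w_s$ with $\tau(s)<\tau(t)$.

Incomes may adapt at every observation, even within a round. Every design with $T$ observations is a $T$-round design.

**Definition 3 (Area).** The Area $A(\theta)$ of a design is the probability that $\theta$-GARP holds when $w_1,\dots,w_T$ are independent and uniform on the simplex.

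Thus $A(\theta)$ is the relative volume of the share sequences that pass, averaged over $\omega$. A utility maximiser passes under every design.

We write $w_t^k=Y_t^k/\sum_lY_t^l$, with the $Y_t^k$ independent standard exponentials. Since $\mathbb E\log Y=-\gamma$, the dispersion $J(w_t)=J(Y_t)$ is close to $\gamma$ when $K$ is large.

## 4. Optimal Design in High Dimensions

### 4.1 Designs without feedback

**Theorem 1 (One round).** *Let $K,T\ge2$.*

*(a) Every one-round design satisfies $A(1)\ge1/T!$ and, if $T\theta^K<1$,*

$$A(\theta)\ge1-\sum_{L\ge2}\frac{(T\theta^K)^L}{L}.$$

*(b) For each $\theta<1$, some one-round design satisfies*

$$A(\theta)\le2\exp\!\Big(-\frac{\lfloor T/2\rfloor\,\theta^{K+1}}{8K}\Big).$$

*Proof.* See Appendix A.2.

For $\theta<1$, the least $T$ at which a one-round design attains $A(\theta)\le1/2$ therefore lies between $\frac23\theta^{-K}$ and $24K\theta^{-K-1}$. Part (a) needs no assumption on prices. It also shows that, for fixed $T$, no one-round design can make the Area of exact GARP vanish as $K$ grows.

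### 4.2 Designs with $R$ rounds

Define

$$\theta_R=\Big(\prod_{n=1}^R\Gamma(1+1/n)^n\Big)^{1/R}.$$

This sequence decreases strictly from $\theta_1=1$ to $e^{-\gamma}$ (Appendix A.4).

**Theorem 2 (The threshold for $R$ rounds).** *Fix $R\ge1$ and $\theta\in(0,1]$ with $\theta\ne\theta_R$. There are positive constants $b,c,C$, depending only on $R$ and $\theta$, such that the following hold for every $K\ge2$.*

*(a) If $\theta>\theta_R$, there is a design with $R$ observations, whose price ratios $\rho_{ij}^k$ always lie in $[1/b,b]$, such that*

$$A(\theta)\le Ce^{-cK}.$$

*(b) If $\theta<\theta_R$, every $R$-round design with $T\le e^{cK}$ observations satisfies*

$$A(\theta)\ge1-Ce^{-cK}.$$

*Indeed, with probability at least $1-Ce^{-cK}$, the geometric mean of the costs exceeds $\theta$ on every cycle.*

*Proof.* See Appendices A.3 and A.4.

The design in part (a) is explicit. Take a large constant $B$, and let $h(y)=\min\{\max\{y,1/B\},B\}$ and $n_t=R-t+1$. After observation $t$, compute

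$$v_t=h(Kw_t),\qquad Q_t=\prod_{s\le t}v_s^{1/n_s},\qquad M_t=w_t\cdot(Q_t/v_t).$$

Start from $r_1=(1,\dots,1)$ and set

$$r_{t+1}=\frac{\theta}{M_t}\,\frac{r_t\,Q_t}{v_t},\qquad t=1,\dots,R-1. \tag{2}$$

Each new budget prices the previous bundle at exactly $\theta$. The exponents $1/n_t$ are chosen so that the last bundle is, with high probability, cheap at the first prices. With $R=2$ and $B=\infty$ this is the design of Section 2.

To see why nothing does better, consider Lemma 1. A cycle is cheap when the expenditure vectors $\rho_{ij}w_j$ along it are even. The randomness in one choice cannot be removed from the cycle. It can only be spread over the neighbouring edges whose prices are set later. Spreading it over $s$ edges leaves a total dispersion of at least

$$d(s)=\gamma+s\log\Gamma(1+1/s).$$

The numbers $s$ attached to the observations on a cycle turn out to be the subtree sizes of a forest of height at most $R$. Among such forests, a single path minimises the average of $d(s)$. This is why extra observations within a round do not move the threshold.

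### 4.3 Designs with unlimited feedback

Let $T^*(K,\theta)$ be the least $T$ at which some design has $A(\theta)\le1/2$. For $\theta\le e^{-\gamma}$, let $\alpha\in(0,1]$ be the unique solution of $\psi(\alpha)-\log\alpha=\log\theta$, where $\psi=\Gamma'/\Gamma$. Put

$$I(\theta)=\alpha\log\alpha-\log\Gamma(\alpha)+(1-\alpha)(1-\log\theta).$$

**Theorem 3 (The number of observations).**

*(a) If $\theta>e^{-\gamma}$, then $T^*(K,\theta)$ is bounded as $K\to\infty$. If $\theta_R<\theta<\theta_{R-1}$, it equals $R$ for all large $K$.*

*(b) If $\theta\le e^{-\gamma}$, then $K^{-1}\log T^*(K,\theta)\to I(\theta)$. Moreover, $0<I(\theta)<\log(1/\theta)-\gamma$ when $\theta<e^{-\gamma}$.*

*Proof.* See Appendix A.5.

The constant $e^{-\gamma}$ has a welfare interpretation. Under symmetric Cobb–Douglas preferences, the utility of a bundle with shares $w$ can be bought with a fraction $e^{-J(w)}$ of income. By this standard a random consumer wastes about 44% of her budget. A one-round design of subexponential size detects none of this waste in the limit. With enough rounds, a number of observations independent of $K$ detects almost all of it.

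## 5. Implications for Experiments

The first few rounds are the most valuable.

| Rounds $R$ | 1 | 2 | 3 | 4 | 5 | 10 | $\infty$ |
|---|---|---|---|---|---|---|---|
| Threshold $\theta_R$ | 1 | 0.886 | 0.824 | 0.784 | 0.756 | 0.685 | 0.561 |

Even below the limit, feedback matters a great deal. At $\theta=1/2$ the required number of observations grows at exponential rate $I(1/2)\approx0.009$, against $\log2\approx0.693$ without feedback.

**Existing designs.** The design of Choi et al. (2014) has one round. So does the sequential design simulated by Crawford and Tian, because it draws relative prices independently of choices and adapts only income. Theorem 1 covers both, whatever distribution the prices are drawn from.

**Transitivity.** A cycle of length $L$ gives a forest of height at most $L$. The proof of Theorem 2(b) therefore also shows that cycles of length at most $L$ have no power below $\theta_L$. For $\theta_R<\theta<\theta_2$, design (2) drives the Area of GARP to zero while the Area of the test based on two-cycles tends to one.

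**Homotheticity.** Homothetic rationalisability requires the product of costs on every cycle to be at least one (Varian 1983). At efficiency $\theta$, the corresponding test requires their geometric mean to be at least $\theta$. All our lower bounds on the Area are proved by bounding this geometric mean. Imposing homotheticity therefore changes none of the thresholds.

**Other random consumers.** Design (2) does not rely on exponential weights. Lemma 2 below bounds its pass probability whenever shares are proportional to independent, identically distributed positive variables with an exponential moment.

## 6. Concluding Remarks

Many goods need not make GARP uninformative. When relative prices respond to choices, the same concentration of measure that empties the test on given budgets makes it almost certain to reject random behaviour. The number of rounds of feedback determines exactly how large a violation can be exposed.

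The results have limits. They require control over prices, so they do not help with observational data. The optimality statements concern the uniform benchmark that defines the Area. The constants in Theorem 2(b) come from a compactness argument and are not explicit. We have not determined the Area exactly at $\theta=\theta_R$, or the best exponential rate below $\theta_R$ when the number of rounds is held at some $R\ge2$.

## Appendix A. Proofs

We use two standard inequalities.

- *Chernoff's bound.* If a variable has a finite moment generating function near zero, the average of $K$ independent copies differs from its mean by more than $\delta$ with probability at most $2e^{-cK}$. Here $c>0$ depends on $\delta$ and on the distribution.
- *Hoeffding's (1963) inequality.* The average of $K$ independent centred variables, each confined to an interval of length 2, exceeds $\delta$ in absolute value with probability at most $2e^{-K\delta^2/2}$.

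### A.1 Proof of Lemma 1

We have $c_{ij}=\langle\rho_{ij}w_j\rangle/\langle w_j\rangle$. Hence

$$\log c_{ij}=J(\rho_{ij}w_j)-J(w_j)+\langle\log r_i\rangle-\langle\log r_j\rangle.$$

The last two terms cancel around a cycle. ∎

### A.2 Proof of Theorem 1

*Part (a).* A violation requires a cycle whose costs have product below $\theta^L$. This product is unchanged when each $r_t$ is multiplied by a positive scalar. We may therefore replace prices by relative prices and, conditioning on $\omega$, treat them as constants.

Integrating $e^{-\rho\cdot y}$ over $\mathbb R^K_+$ along rays gives the classical Dirichlet formula

$$\mathbb E(\rho\cdot w)^{-K}=\prod_k\frac1{\rho^k}.$$

The edges of a cycle involve different share vectors, and the price ratios multiply to one for each good. Thus $\mathbb E\prod_{i\to j}c_{ij}^{-K}=1$. By Markov's inequality, the product of costs is at most $\theta^L$ with probability at most $\theta^{KL}$. There are at most $T^L/L$ cycles of length $L$, which gives the second bound.

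For the first bound, Jensen's inequality gives $\log c_{ij}\ge w_j\cdot(\log r_i-\log r_j)$. Suppose the identity minimises $\sum_jw_j\cdot\log r_{\pi(j)}$ over permutations $\pi$. Then the product of costs on every cycle is at least one. Since the $w_j$ are exchangeable, this event has probability at least $1/T!$.

*Part (b).* Put $s=\sqrt{1-\theta^2}$ and $t=(1-s)/2$, so that $t(1-t)=\theta^2/4$. Split the goods into groups of sizes $m=\lceil K/2\rceil$ and $K-m$. Use two budgets, each at least $\lfloor T/2\rfloor$ times. The first has unit prices. The second has prices $(1+s)/\theta$ on the first group and $(1-s)/\theta$ on the second. These two numbers are reciprocals.

A bundle chosen on either budget costs less than $\theta$ on the other exactly when the share of the group that is dearer there is below $t$. That share has a $\mathrm{Beta}(a,K-a)$ distribution with $a\le m$. The probability of this event is

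$$\mathbb P\big(\mathrm{Bin}(K-1,t)\ge a\big)\ge\binom{K-1}{m}\big(t(1-t)\big)^m\ge\frac{2^{K-2}}K\Big(\frac\theta2\Big)^{K+1}=\frac{\theta^{K+1}}{8K}.$$

Here we used that $\binom{K-1}m$ is at least half the largest binomial coefficient of order $K-1$. The data can pass only if one of the two budgets produces no such bundle. ∎

### A.3 Proof of Theorem 2(a)

For a standard exponential, $\mathbb EY^{1/n}=\Gamma(1+1/n)$. Part (a) is therefore a special case of the next lemma.

**Lemma 2 (The chain design).** *Let $Y>0$ have mean one and a finite moment generating function near zero. Let $w_t^k=Y_t^k/\sum_lY_t^l$, where the $Y_t^k$ are independent copies of $Y$. Suppose that $R\ge2$ and*

$$\theta^R>\prod_{n=1}^R(\mathbb EY^{1/n})^n.$$

*Then, for $B$ large enough, the data from design (2) satisfy $\theta$-GARP with probability at most $Ce^{-cK}$, and the price ratios are bounded. The number $B$, the constants and the bound do not depend on $K$.*

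*Proof.* By construction $c_{t+1,t}=\theta$ for $t<R$. The factor $v_s^{1/n_s}$ appears in $n_s-1$ of the vectors $Q_1,\dots,Q_{R-1}$. Therefore

$$\prod_{t<R}\frac{Q_t}{v_t}=\frac1{Q_{R-1}}=\frac{v_R}{Q_R},\qquad\text{and hence}\qquad c_{1R}=\theta^{1-R}\prod_{t=1}^RM_t.$$

The cycle $R\to R-1\to\dots\to1\to R$ is thus a violation whenever $\prod_tM_t<\theta^R$.

Define

$$\widetilde M_t=\Big\langle Y_t\,h(Y_t)^{1/n_t-1}\prod_{s<t}h(Y_s)^{1/n_s}\Big\rangle .$$

We have $Kw_s=Y_s/\langle Y_s\rangle$, and $\log h(e^x)$ is 1-Lipschitz in $x$. So if $|\log\langle Y_s\rangle|\le\delta$ for all $s$, then $M_t\le e^{(R+1)\delta}\widetilde M_t$.

For $0<p\le1$, both $h(Y)^p$ and $Yh(Y)^{p-1}$ are at most $1+Y$, and both tend to $Y^p$ as $B\to\infty$. By independence and dominated convergence,

$$\prod_{t=1}^R\mathbb E\widetilde M_t\longrightarrow\prod_{t=1}^R\prod_{s\le t}\mathbb EY^{1/n_s}=\prod_{n=1}^R(\mathbb EY^{1/n})^n<\theta^R.$$

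Fix $B$ large and then $\delta$ small, so that $\prod_te^{(R+1)\delta}(\mathbb E\widetilde M_t+\delta)<\theta^R$. Each $\widetilde M_t$ is an average of independent, identically distributed terms bounded by a constant times $Y_t^k$. Chernoff's bound, applied to the $\widetilde M_t$ and the $\langle Y_t\rangle$, gives $\prod_tM_t<\theta^R$ outside an event of probability at most $Ce^{-cK}$.

Finally, the coordinates of $Q_t/v_t$ lie in $[B^{-R},B^R]$, and so does their weighted average $M_t$. By (2), all price ratios are bounded above and away from zero. ∎

### A.4 Proof of Theorem 2(b)

The proof rests on three lemmas. Lemma 3 is an extremal property of forests. Lemma 4 bounds the dispersion along a piece of a cycle in a model with one random good. Lemma 5 transfers that bound to $K$ goods, uniformly over designs.

The Weierstrass product for $\Gamma$ gives

$$d(s)=\sum_{k\ge1}\Big[\frac1k-s\log\Big(1+\frac1{sk}\Big)\Big]=\sum_{k\ge1}\int_0^1\frac{t}{k^2}\,\frac{dt}{s+t/k}. \tag{3}$$

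So $d$ decreases strictly to zero. Writing $\bar d_R=R^{-1}\sum_{s\le R}d(s)$, we have $\log\theta_R=\bar d_R-\gamma$. It follows that $\theta_R$ decreases strictly to $e^{-\gamma}$.

The *height* of a rooted forest is the largest number of vertices on a path from a root to a leaf.

**Lemma 3 (Paths are optimal).** *Consider a rooted forest with $L$ vertices and height at most $R$. Let $s_v$ be the number of vertices in the subtree rooted at $v$. Then $\sum_vd(s_v)\ge L\bar d_R$.*

*Proof.* By (3), it is enough to prove the statement with $d$ replaced by $g(s)=1/(s+a)$, for each $a\in[0,1]$. It is also enough to consider one tree. Put $\mu_R=R^{-1}\sum_{s\le R}g(s)$, which decreases in $R$.

We use induction on $R$, the case $R=1$ being trivial. If $L<R$, the height is at most $R-1$, and the sum is at least $L\mu_{R-1}\ge L\mu_R$.

Suppose that $L\ge R$. Removing the root leaves a forest of height at most $R-1$, so the sum is at least $(L-1)\mu_{R-1}+g(L)$. The function

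$$\Phi(L)=(L-1)\mu_{R-1}+g(L)-L\mu_R$$

is convex and vanishes at $L=R$. It therefore suffices to show that $\Phi(R+1)\ge0$. Jensen's inequality gives $\mu_{R-1}\ge g(R/2)$. Hence

$$\Phi(R+1)=\frac{\mu_{R-1}-g(R)}R-g(R)+g(R+1)\ge\frac1{(R+a)(R+2a)}-\frac1{(R+a)(R+1+a)}\ge0,$$

because $a\le1$. ∎

**The forest of a cycle.** Number the positions on a cycle modulo $L$, in the direction of its edges. Let $\tau_m$ be the round of the observation in position $m$. Define

$$s_m=\min\{s\ge1:\tau_{m-s}\le\tau_m\}\le L,\qquad\sigma(m)=\{m-s_m+1,\dots,m\}.$$

Call $\sigma(m)$ the *block* of $m$. Every other position in this block has a strictly later round than $m$, and hence than $m-s_m$. Its own block therefore lies in $\sigma(m)\setminus\{m\}$.

Working backwards from $m-1$, we can thus split $\sigma(m)\setminus\{m\}$ into consecutive blocks $\sigma(u)$. Call these positions $u$ the *children* of $m$. The blocks of the positions with the earliest round partition the cycle, and we take those positions as roots. The result is a forest in which the subtree at $m$ is $\sigma(m)$. Rounds increase strictly from parent to child, so its height is at most $R$.

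A *pattern* of length $n\ge1$ is a sequence $(\tau_0,\dots,\tau_n)$ in $[R]$ with $\tau_0\le\tau_n$ and $\tau_n<\tau_m$ for $0<m<n$. The same definitions turn its positions $1,\dots,n$ into a single tree with root $n$.

A *segment* is a sequence of observations whose rounds form a pattern. On a cycle, the observations in positions $m-s_m,\dots,m$ form a segment. For $l\in\sigma(m)$, the number $s_l$ is the same whether it is computed on the cycle or in this segment.

Let $\ell(a)=a-1-\log a$. Then $\ell(a)\ge0$, $\ell(a)\ge|\log a|-1$, and $J(z)=\langle\ell(z/\langle z\rangle)\rangle$.

**Lemma 4 (One good).** *Fix a pattern. Let $U_0,\dots,U_n$ be real random variables and let $Y_1,\dots,Y_n$ be standard exponentials. Let $\mathcal G_t$ be generated by the $U_m$ with $\tau_m\le t$ and the $Y_m$ with $\tau_m<t$. If each $Y_m$ is independent of $\mathcal G_{\tau_m}$, then*

$$\mathbb E\sum_{m=1}^n\ell\big(Y_me^{U_{m-1}-U_m}\big)\ge\sum_{m=1}^nd(s_m).$$

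*Proof.* Put $a_m=Y_me^{U_{m-1}-U_m}$ and $F_m=\sum_{l\in\sigma(m)}(d(s_l)-\gamma)$. We show by induction on $s_m$ that

$$\mathbb E\Big[\sum_{l\in\sigma(m)}a_l\,\Big|\,\mathcal G_{\tau_m}\Big]\ge s_m\exp\Big(\frac{U_{m-s_m}-U_m+F_m}{s_m}\Big). \tag{4}$$

Let $u$ range over the children of $m$; there are none if $s_m=1$. Since $\mathcal G_{\tau_m}\subset\mathcal G_{\tau_u}$, the induction hypothesis bounds the left side of (4) from below by the conditional expectation of

$$a_m+\sum_us_u\exp\Big(\frac{U_{u-s_u}-U_u+F_u}{s_u}\Big).$$

Apply the weighted arithmetic–geometric mean inequality, noting that $1+\sum_us_u=s_m$. The children's blocks are consecutive, so the $U$ terms telescope. The last display is therefore at least

$$s_m\,Y_m^{1/s_m}\exp\Big(\frac{U_{m-s_m}-U_m+\sum_uF_u}{s_m}\Big).$$

Both $U_{m-s_m}$ and $U_m$ are $\mathcal G_{\tau_m}$-measurable. The variable $Y_m$ is independent of $\mathcal G_{\tau_m}$, and $\mathbb EY_m^{1/s_m}=\exp\big((d(s_m)-\gamma)/s_m\big)$. This proves (4).

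We may assume that the expectation in the lemma is finite. Then every $\log a_m$ is integrable, and so is $U_0-U_n$. Take $m=n$ in (4) and use $e^x\ge1+x$. This gives

$$\mathbb E\sum_ma_m\ge n+\mathbb E(U_0-U_n)+F_n.$$

Also $\mathbb E\sum_m\log a_m=\mathbb E(U_0-U_n)-n\gamma$. Subtracting, we obtain

$$\mathbb E\sum_m\ell(a_m)\ge F_n+n\gamma=\sum_md(s_m).\qquad∎$$

**Lemma 5 (Many goods).** *Fix a pattern and $\varepsilon>0$. There are $c_1,C_1>0$ with the following property. For every $K$, every $R$-round design and every segment $(i_0,\dots,i_n)$ with this pattern,*

$$\sum_{m=1}^nJ\big(\rho_{i_{m-1}i_m}w_{i_m}\big)\ge\sum_{m=1}^nd(s_m)-\varepsilon$$

*with probability at least $1-C_1e^{-c_1K}$.*

*Proof.* An *array* consists of vectors $U_0,\dots,U_n\in\mathbb R^K$ and $Y_1,\dots,Y_n\in\mathbb R^K_{++}$, with $U_0=0$ and $\langle U_m\rangle=0$ for all $m$. For each good $k$, let $Z_m^k$ list the $U_l^k$ with $\tau_l\le\tau_m$ and the $\log Y_l^k$ with $\tau_l<\tau_m$.

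Consider the statistics

$$\frac1K\sum_k\varphi(Z_m^k)\big(\chi(\log Y_m^k)-\bar\chi\big). \tag{5}$$

Here $1\le m\le n$, each of $\varphi$ and $\chi$ is the sine or cosine of a linear form with rational coefficients, and $\bar\chi=\mathbb E\chi(\log Y)$ for a standard exponential $Y$. These statistics are countable in number. Fix an enumeration of them, independent of $K$.

Call an array *$q$-regular* if $\langle|\log Y_m|\rangle\le4$ for all $m$ and the first $q$ statistics are at most $1/q$ in absolute value.

*Step 1.* We claim that there is a $q$ such that every $q$-regular array, with any number of goods, satisfies

$$\sum_mJ\big(Y_me^{U_{m-1}-U_m}\big)\ge\sum_md(s_m)-\varepsilon. \tag{6}$$

Suppose not. For each $q$, take a $q$-regular array that violates (6). Write $J_m$ for the terms on its left side; they are non-negative and bounded uniformly in $q$. Put

$$b_m=\log\big\langle Y_me^{U_{m-1}-U_m}\big\rangle=J_m+\langle\log Y_m\rangle,\qquad a_m=Y_me^{U_{m-1}-U_m-b_m}.$$

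The $b_m$ are bounded, and $\langle\ell(a_m)\rangle=J_m$. Thus $\langle|\log a_m|\rangle\le J_m+1$ is bounded. It follows that $\langle|U_{m-1}-U_m|\rangle$ is bounded, and hence so is $\langle|U_m|\rangle$.

The empirical distributions over goods of $(U_m^k,\log Y_m^k)_m$ are therefore tight. Pass to a subsequence along which they converge weakly and each $b_m$ converges. Denote the limiting random variables and constants by $U_m$, $\log Y_m$ and $b_m$.

Every statistic (5) tends to zero along this subsequence. So the joint characteristic function of $(Z_m,\log Y_m)$ equals that of $Z_m$ times that of the logarithm of a standard exponential. This holds at rational points, and hence everywhere by continuity. Thus $Y_m$ is a standard exponential independent of $Z_m$.

The variables $U_m'=U_m+b_1+\dots+b_m$ and $Y_m$ therefore satisfy the hypotheses of Lemma 4. But $\ell$ is continuous and non-negative, so weak convergence gives

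$$\mathbb E\sum_m\ell\big(Y_me^{U'_{m-1}-U'_m}\big)\le\liminf\sum_mJ_m\le\sum_md(s_m)-\varepsilon .$$

This contradicts Lemma 4 and proves the claim.

*Step 2.* Given the design and the segment, form the array

$$Y_m=Y_{i_m},\qquad U_m=\log\rho_{i_mi_0}-\langle\log\rho_{i_mi_0}\rangle .$$

By the scale invariance of $J$, inequality (6) for this array is the inequality in the lemma.

The vector $U_m$ depends only on the relative prices at $i_m$ and $i_0$, and $\tau_0\le\tau_m$. Hence all the $Z_m^k$ are determined by $\omega$ and the $Y_t$ from rounds before $\tau_m$. Conditional on these, the terms in (5) are independent and centred, and each lies in an interval of length 2. By Hoeffding's inequality, each statistic exceeds $1/q$ in absolute value with probability at most $2e^{-K/(2q^2)}$.

Also $\mathbb Ee^{|\log Y|/2}\le\Gamma(3/2)+\Gamma(1/2)<e$. Markov's inequality then gives $\mathbb P(\langle|\log Y_m|\rangle>4)\le e^{-K}$.

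The array thus fails to be $q$-regular with probability at most $2qe^{-K/(2q^2)}+ne^{-K}$. ∎

*Proof of Theorem 2(b).* Let $\varepsilon=\frac14\log(\theta_R/\theta)$, and choose $N$ with $d(N)\le\varepsilon$. Let $\mathcal E$ be the event that both of the following hold:

- the inequality of Lemma 5 holds for every segment of length at most $N$;
- $J(w_t)\le\gamma+\varepsilon$ for every $t$.

There are finitely many patterns of length at most $N$, and at most $NT^{N+1}$ such segments. Apply Lemma 5 to the segments, and Chernoff's bound to $\langle Y_t\rangle$ and $\langle\log Y_t\rangle$. For some $c_2,C_2>0$ depending only on $R$ and $\theta$, this gives

$$\mathbb P(\mathcal E^c)\le C_2T^{N+1}e^{-c_2K}.$$

With $c=c_2/(N+2)$ and $T\le e^{cK}$, the right side is at most $C_2e^{-cK}$.

Suppose that $\mathcal E$ occurs, and take any cycle, of any length $L$. In its forest, the positions with $s_m\le N$ are partitioned by the maximal subtrees of size at most $N$. There are at most $L$ such subtrees. They give segments of length at most $N$ with no edges in common. On the remaining edges we use $J\ge0$. Therefore

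$$\sum_{i\to j}J(\rho_{ij}w_j)\ge\sum_{m:\,s_m\le N}d(s_m)-\varepsilon L\ge\sum_md(s_m)-2\varepsilon L\ge L(\bar d_R-2\varepsilon).$$

The second inequality uses $d(s)\le\varepsilon$ for $s>N$, and the third is Lemma 3. By Lemma 1,

$$\frac1L\sum_{i\to j}\log c_{ij}\ge\bar d_R-\gamma-3\varepsilon=\log\theta_R-3\varepsilon>\log\theta.\qquad∎$$

### A.5 Proof of Theorem 3

*Part (a).* If $\theta>e^{-\gamma}$, then $\theta>\theta_R$ for some $R$. Theorem 2(a) gives $T^*\le R$ for large $K$. A design with fewer than $R$ observations is an $(R-1)$-round design. If also $\theta<\theta_{R-1}$, Theorem 2(b) therefore gives $T^*\ge R$ for large $K$.

*Part (b).* Since $\psi'(\alpha)>1/\alpha$, the function $\psi(\alpha)-\log\alpha$ increases from $-\infty$ to $-\gamma$ on $(0,1]$. So $\alpha$ is well defined and smooth in $\theta$. Put

$$\kappa(\alpha)=\alpha\log\alpha-\alpha+1-\log\Gamma(\alpha).$$

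Then $I(\theta)=\kappa(\alpha)+(1-\alpha)\log(1/\theta)$ and $\kappa'(\alpha)=\log(1/\theta)$. The derivative of $I$ with respect to $\log(1/\theta)$ is therefore $1-\alpha$. Since $I(e^{-\gamma})=0$, the stated bounds on $I$ follow.

The symmetric Dirichlet distribution with parameter $\alpha$ has the following density relative to the uniform distribution:

$$D_\alpha(w)=\frac{\Gamma(K\alpha)}{\Gamma(K)\Gamma(\alpha)^K}\prod_k(w^k)^{\alpha-1}.$$

Stirling's formula gives

$$K^{-1}\log D_\alpha(w)=\kappa(\alpha)+(1-\alpha)J(w)+o(1), \tag{7}$$

where the error does not depend on $w$.

*Lower bound.* By Lemma 1 and $J\ge0$, a violation requires $J(w_t)>\log(1/\theta)$ for some $t$, whatever the prices. By (7), this implies $D_\alpha(w_t)\ge e^{K(I(\theta)+o(1))}$. Since $\mathbb ED_\alpha(w_t)=1$, Markov's inequality gives

$$1-A(\theta)\le Te^{-K(I(\theta)+o(1))}.$$

Hence $\liminf K^{-1}\log T^*\ge I(\theta)$.

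*Upper bound.* We use rejection sampling to make the consumer look like a Dirichlet consumer. Fix $\theta'<\theta$, with corresponding parameter $\alpha'$, and fix $\varepsilon>0$. Let $Y$ be a Gamma variable with shape $\alpha'$ and mean one. Normalised independent copies of $Y$ have density $D_{\alpha'}$, and $\mathbb E\log Y=\log\theta'$. Since $n\log\mathbb EY^{1/n}\to\mathbb E\log Y$, we can fix an $R$ for which Lemma 2 applies to $Y$ and $\theta$.

Put $H=e^{K(I(\theta')+\varepsilon)}$. Under $D_{\alpha'}$, the law of large numbers gives $J(w)\to\log(1/\theta')$ in probability. By (7), the event $D_{\alpha'}(w)>H$ therefore has probability tending to zero under $D_{\alpha'}$. Hence, under the uniform distribution,

$$\eta_K:=\mathbb E\big(D_{\alpha'}(w)-H\big)_+\to0.$$

Run design (2), but present each of its $R$ budgets $\lceil KH\rceil$ times. Using $\omega$, accept each response $w$ independently with probability $\min\{1,D_{\alpha'}(w)/H\}$. Retain the first accepted response, or the first response if none is accepted, and use it to set the next budget.

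Each response is accepted with probability $(1-\eta_K)/H$. So a batch contains no accepted response with probability at most $e^{-K(1-\eta_K)}$. An accepted response has density $\min\{D_{\alpha'},H\}/(1-\eta_K)$, which is within $\eta_K$ of $D_{\alpha'}$ in total variation.

The $R$ retained share vectors are thus independent, and each has a distribution within $o(1)$ of $D_{\alpha'}$ in total variation. By Lemma 2, they violate $\theta$-GARP with probability tending to one. So $T^*\le R\lceil KH\rceil$ for large $K$. Let $\varepsilon\downarrow0$ and $\theta'\uparrow\theta$ to finish the proof. ∎

## Appendix B. The moments in the illustration

Put $p=\pi/4=(\mathbb E\sqrt Y)^2$ and $X=S^2/K\le1$. Uniform shares satisfy $\mathbb Ew^k=1/K$ and $\mathbb Ew^kw^l=(1+\mathbf 1_{k=l})/(K(K+1))$. Therefore

$$\mathbb E[\Pi\mid w_1]=X,\qquad\operatorname{Var}(\Pi\mid w_1)=\frac{X(1-X)}{K+1}\le\frac1{4K}.$$

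Next, $S^2=\big(\sum_k\sqrt{Y_1^k}\big)^2/\sum_kY_1^k$, and $S$ is independent of $\sum_kY_1^k$. Expanding the second and fourth powers of $\sum_k\sqrt{Y_1^k}$ gives

$$\mathbb ES^2=1+(K-1)p,$$

$$(K+1)\,\mathbb ES^4=(K-1)(K-2)(K-3)p^2+6(K-1)^2p+3K-1.$$

Hence $\mathbb EX=p+(1-p)/K$, and

$$\operatorname{Var}X=\frac{(K-1)\big[p(4-5p)K+7p^2-8p+2\big]}{K^2(K+1)}\le\frac{0.06}K.$$

The law of total variance now gives (1). ∎
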